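\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sm}{\setminus}
\newcommand{\len}{\mathrm{len}}

\title{The Optimal Base for Enumerating Secluded $\ff$-Free Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex set is $k$-secluded if it has at most $k$ neighbors. Jansen, de Kroon, and W\l{}odarczyk extended the $4^k$ bound on important separators to secluded sets that avoid a finite family $\ff$ of induced subgraphs: a given vertex lies in only $2^{O_\ff(k)}$ maximal connected sets of this kind. We determine the optimal base of this exponential.

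Suppose that the graphs in $\ff$ have at most $\ell\ge2$ vertices, and let $\beta=\ell^2/(\ell-1)$. We prove that there are at most $\beta^k k^{O_\ff(1)}$ such sets. A superset of them can be enumerated deterministically in time $\beta^{k+o(k)}n^{\ell+O(1)}$ and polynomial space. If the forbidden graphs are connected, the bound improves to $O_\ell(\beta^k/\sqrt k)$. The base cannot be lowered: forbidding any one connected $\ell$-vertex graph of minimum degree at least two already allows $\Omega(\beta^k/k)$ sets. As applications, we obtain faster algorithms for finding a heaviest connected secluded $\ff$-free subgraph and for deleting to scattered graph classes.
\end{abstract}

\section{Introduction}

Many branching algorithms rest on one of two counting bounds. A family of sets of size at most $\ell$ has at most $\ell^k$ minimal hitting sets of size at most $k$. A graph has at most $4^k$ important $(S,T)$-separators of size at most $k$~\cite{CLL,Marx}. Secluded subgraphs give a setting in which hitting and separating occur together.

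\begin{definition}[\cite{JKW}]
A vertex set $C$ of a graph is \emph{$k$-secluded} if $|N(C)|\le k$. It is \emph{seclusion-maximal} for a property $\Pi$ if it has $\Pi$ and every proper superset with $\Pi$ has more than $|N(C)|$ neighbors.
\end{definition}

Let $\ff$ be a finite family of graphs, and let $\|\ff\|$ be the largest order of a member. A graph is \emph{$\ff$-free} if none of its induced subgraphs is isomorphic to a member of $\ff$. Given a graph $G$ and disjoint vertex sets $S\ne\emptyset$ and $T$, we call $C$ an \emph{$\ff$-important set} if it is seclusion-maximal for the following property: $G[C]$ is connected and $\ff$-free, and $S\subseteq C\subseteq V(G)\sm T$.

Jansen, de Kroon, and W\l{}odarczyk~\cite{JKW} proved that there are $2^{O_\ff(k)}$ $k$-secluded $\ff$-important sets. They enumerate a superset in time $2^{O_\ff(k)}n^{\|\ff\|+O(1)}$ and polynomial space. They do not optimize the base: their analysis gives a search tree of depth $4k+O_\ff(1)$ with up to $\|\ff\|+2$ children per node. For $\ff=\emptyset$ the optimal base is $4$, and Belbasi and F\"urer~\cite{BF} found the exact maximum number of important separators.

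Later work has extended important separators in other directions. Bla\v{z}ej et al.~\cite{BJORS} allow any hereditary CMSO property on the source side, provided that the boundary is a minimal $(S,T)$-cut, and bound the number of maximal sets by an unspecified function of $k$. Kenig~\cite{Kenig} adds connectivity constraints, and Anand et al.~\cite{ALLS} enumerate important separators locally. To our knowledge, the bound of~\cite{JKW} has remained the best one for forbidden induced subgraphs.

\paragraph*{Our contribution}
For an integer $\ell\ge2$ define
\[
\beta_\ell=\frac{\ell^2}{\ell-1}=\ell+1+\frac1{\ell-1}.
\]
Thus $\beta_2=4$, $\beta_3=9/2$, and $\beta_4=16/3$. We show that this is the optimal base.

\begin{theorem}\label{thm:main}
Let $\ff$ be a finite family of graphs and let $\ell=\max(2,\|\ff\|)$. For every $n$-vertex graph $G$, disjoint vertex sets $S\neq\emptyset$ and $T$, and integer $k\ge2$, the number of $k$-secluded $\ff$-important sets is at most $\beta_\ell^k\cdot k^{O_\ff(1)}$. A superset of size $\beta_\ell^{k+o(k)}$ can be enumerated deterministically in time $\beta_\ell^{k+o(k)}\cdot n^{\|\ff\|+O(1)}$ and polynomial space.
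\end{theorem}

The $o(k)$ term is $O_\ff(k\log\log k/\log k)$. For connected obstacles we prove more, and the obstacles may be arbitrary connected vertex sets. For this setting, the conclusion of~\cite{JKW} proposes the bound $(2+\ell)^{O(k)}$. A set $T$ is no longer needed, since its vertices can be treated as obstacles of size one.

\begin{theorem}\label{thm:connected}
Let $\ell\ge2$, let $\cA$ be a family of nonempty connected vertex sets of size at most $\ell$ in a graph $G$, and let $\emptyset\ne S\subseteq V(G)$. Let $\cC$ consist of the sets that are seclusion-maximal for being connected, containing $S$, and containing no member of $\cA$. A randomized polynomial-time algorithm outputs each $C\in\cC$ with probability at least $\beta_\ell^{-|N(C)|}$. Hence
\[
\sum_{C\in\cC}\beta_\ell^{-|N(C)|}\le1 .
\]
The number of $k$-secluded members of $\cC$ is at most $\beta_\ell^k$, and it is $O_\ell(\beta_\ell^k/\sqrt k)$.
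\end{theorem}

For $\ell=2$ this includes the known inequality $\sum_X4^{-|X|}\le1$ over important separators $X$ (see~\cite{LM}), so $\beta_2$ is optimal. The next theorem gives optimality for each $\ell\ge3$, for instance when $\ff$ consists of one clique or one cycle.

\begin{theorem}\label{thm:lower}
Let $\ff$ be a nonempty finite family of connected graphs of minimum degree at least two, none of which is an induced subgraph of another. Let $\ell=\|\ff\|$. For every $k\ge2$ there is an instance with $|S|=1$ and $T=\emptyset$ that has $\Omega(\beta_\ell^k/k)$ $k$-secluded $\ff$-important sets.
\end{theorem}

For these families, the maximum number of sets is thus determined up to a factor $O_\ell(\sqrt k)$.

\paragraph*{Application I: Heaviest secluded subgraphs}
In \textsc{Connected $k$-Secluded $\ff$-Free Subgraph}, the vertices have positive weights and we seek a heaviest connected $k$-secluded set that induces an $\ff$-free graph. Golovach et al.~\cite{GHLM} solved it in time triple-exponential in $k$, which was reduced to $2^{O_\ff(k)}$ in~\cite{JKW}.

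\begin{corollary}\label{cor:weight}
Let $\ff$ be finite and $\ell=\max(2,\|\ff\|)$. Then \textsc{Connected $k$-Secluded $\ff$-Free Subgraph} has a deterministic polynomial-space algorithm with running time $\beta_\ell^{k+o(k)}n^{\|\ff\|+O(1)}$.
\end{corollary}

\paragraph*{Application II: Scattered graph classes}
In \textsc{$(\Pi_1,\dots,\Pi_d)$-Deletion}~\cite{JKMR}, we must delete at most $k$ vertices so that each remaining component lies in some class $\Pi_i$. For classes with finitely many forbidden induced subgraphs, a single-exponential algorithm is given in~\cite{JKW}. For connected forbidden graphs, our sampler yields a small explicit base.

\begin{theorem}\label{thm:scattered}
Let $d\ge2$. For $i\in[d]$ let $\Pi_i$ be the class of $\ff_i$-free graphs, where $\ff_i$ is a finite family of connected graphs, and let $\ell_i=\max(2,\|\ff_i\|)$. Then \textsc{$(\Pi_1,\dots,\Pi_d)$-Deletion} has a randomized polynomial-space algorithm with one-sided error and running time $(1+\ell_1+\dots+\ell_d)^k\,n^{O_\Pi(1)}$.
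\end{theorem}

\paragraph*{Techniques}
Fix a target set $C$. A connected obstacle either meets $N(C)$ or lies entirely outside $N[C]$. The algorithm of~\cite{JKW} branches on these alternatives. Our starting point is that they need not be distinguished. We add a uniformly random vertex of the obstacle to $T$, as in Pitt's algorithm for vertex cover~\cite{Pitt}. In the first case this finds a vertex of $N(C)$ with probability at least $1/\ell$. In the second case every choice is harmless. Once all obstacles are hit, we run the usual branching for important separators with a biased coin. Each vertex of $N(C)$ costs a factor $1/\ell$ in probability, whichever stage finds it, and each unit of flow costs a factor $1-1/\ell$. The product is $1/\beta_\ell$.

For disconnected forbidden graphs we use the enrichments of~\cite{JKW}. Some obstacles may then lie inside $C$, so we cannot hit them all in advance. Instead, we work in rounds and compute a short list of the obstacles that can matter in the current round. To derandomize, we show that the random choices of a whole round can be replaced by advice, using about $\log\ell$ bits for each vertex of $N(C)$ found.

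\paragraph*{Organization}
Section~\ref{sec:prelim} collects tools. Theorems~\ref{thm:connected}, \ref{thm:main}, and~\ref{thm:lower} are proved in Sections~\ref{sec:connected}, \ref{sec:enum}, and~\ref{sec:lower}, respectively. Section~\ref{sec:app} gives the applications, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graphs and separators}
The graph $G$ is finite, simple, and undirected, with vertex set $V$. We write $N(A)$ and $N[A]$ for the open and closed neighborhood of $A$, and $A+v$ for $A\cup\{v\}$. We fix $\ell\ge2$ and put
\[
\gamma=1-1/\ell,\qquad \beta=\beta_\ell=\ell/\gamma .
\]
Logarithms are binary. Hidden constants may depend on $\ell$ and $\ff$, except in exponents of $n$.

For $S,T\subseteq V$ let
\[
\lambda(S,T)=\min\{|N(R)| : S\subseteq R\subseteq V\sm T\},
\]
which is $\infty$ if $S\cap T\ne\emptyset$. This is the least size of an $(S,T)$-separator that avoids $S$ but may meet $T$. It is nondecreasing in both arguments, and $\lambda(S,T)\ge|N(S)\cap T|$.

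\paragraph*{Extremal separators and submodularity}
The function $|N(A)|=|N[A]|-|A|$ is submodular. Hence $\lambda(\cdot,T)$ is submodular on the subsets of $V\sm T$, and the minimizers in the definition of $\lambda(S,T)$ are closed under intersection. Let $R(S,T)$ be the smallest minimizer. It can be found by one maximum flow computation. By minimality, every component of $G[R(S,T)]$ meets $S$, and
\begin{equation}\label{eq:increase}
\lambda(S,T+u)>\lambda(S,T)\qquad\text{for all }u\in R(S,T).
\end{equation}

We call $p\in N(S)\sm T$ \emph{free} if $\lambda(S+p,T)=\lambda(S,T)$. The following pushing argument is standard; see~\cite{JKW}.

\begin{lemma}\label{lem:push}
Let $C$ be connected with $S\subseteq C\subseteq V\sm T$. Let $p$ be free and let $R=R(S+p,T)$. Then $C\cup R$ is connected, avoids $T$, and satisfies $|N(C\cup R)|\le|N(C)|$.
\end{lemma}
\begin{proof}
Every component of $G[R]$ meets the connected set $C+p$, and $R$ avoids $T$. Since $S\subseteq C\cap R\subseteq V\sm T$, we have $|N(C\cap R)|\ge\lambda(S,T)=|N(R)|$. Submodularity gives the inequality.
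\end{proof}

\paragraph*{Set families}
An \emph{$\ell$-family} is a family of nonempty vertex sets of size at most $\ell$. A set \emph{hits} a family if it meets every member. A set $U$ is \emph{compatible} with $C$ if $U\cap C=\emptyset$ or $U\cap N(C)\ne\emptyset$. Every connected set that is not contained in $C$ is compatible with $C$.

We use a counting version of the sunflower kernel, in the style of Fafianie and Kratsch~\cite{FK}. Given an $\ell$-family $\cA$ and an integer $q\ge1$, greedily choose a maximal $\cL\subseteq\cA$ such that every nonempty set $K$ of size at most $\ell$ lies in at most $q^{\ell-|K|}$ members of $\cL$. Call $K$ \emph{full} if equality holds. Let $\cK$ consist of the members of $\cL$ and the full sets. We call $(\cL,\cK)$ the \emph{$q$-thinning} of $\cA$.

\begin{lemma}\label{lem:thin}
The $q$-thinning has the following properties.
\begin{enumerate}
\item[(a)] Every member of $\cA$ contains a member of $\cK$.
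\item[(b)] Every member of $\cK$ is a subset of a member of $\cL$. Each vertex lies in at most $q^{\ell-1}$ members of $\cL$ and at most $2^\ell q^{\ell-1}$ members of $\cK$.
\item[(c)] If $K$ is full, $Q\cap K=\emptyset$, and $|Q|<q$, then some member of $\cL$ contains $K$ and avoids $Q$.
\item[(d)] If $|N(C)|<q$ and all members of $\cL$ are compatible with $C$, then so are all members of $\cK$.
\end{enumerate}
\end{lemma}
\begin{proof}
By maximality, each member of $\cA\sm\cL$ contains a full set, which gives (a). A full set lies in at least one member of $\cL$, and (b) follows. For (c), each vertex of $Q$ lies in at most $q^{\ell-|K|-1}$ of the $q^{\ell-|K|}$ members that contain $K$. For (d), let $K$ be full and disjoint from $N(C)$. By (c), it lies in a member of $\cL$ that avoids $N(C)$. This member is compatible, so it avoids $C$, and hence $K$ does too.
\end{proof}

\section{Connected obstacles}\label{sec:connected}

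For a target set $C$ and a set $H\subseteq V$ define
\[
\phi_C(H)=\begin{cases}\ell^{|H\cap N(C)|}&\text{if }H\cap C=\emptyset,\\0&\text{otherwise.}\end{cases}
\]
The procedure $\mathsf{Hit}(\cA,H)$ works as follows. While some member of $\cA$ avoids $H$, it takes the first such member and adds a uniformly random vertex of it to $H$. Then it returns $H$.

\begin{lemma}\label{lem:hit}
If all members of an $\ell$-family $\cA$ are compatible with $C$, then $\E\,\phi_C(\mathsf{Hit}(\cA,H))\ge\phi_C(H)$.
\end{lemma}
\begin{proof}
Consider one iteration, applied to a member $U$ that avoids $H$. If $U$ avoids $C$, then $\phi_C(H)$ cannot decrease. Otherwise $U$ has a vertex in $N(C)\sm H$, so $\phi_C(H)$ is multiplied by $\ell$ with probability at least $1/\ell$. In both cases the expectation does not decrease.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
The algorithm $\mathsf{Sample}$ has three steps.
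\begin{enumerate}
\item Let $T=\mathsf{Hit}(\cA,\emptyset)$. Abort if $T$ meets $S$.
\item While there is a vertex $p\in N(S)\sm T$, do the following. If $p$ is free, add it to $S$. Otherwise toss a coin: add $p$ to $T$ with probability $1/\ell$, and to $S$ with probability $\gamma$.
\item Output $S$.
\end{enumerate}

\begin{claim}\label{clm:sample}
Each $C\in\cC$ is output with probability at least $\beta^{-|N(C)|}$. If $N(C)\ne\emptyset$, the probability is at least $\gamma^{-1}\beta^{-|N(C)|}$.
\end{claim}
\begin{claimproof}
Put $X=N(C)$. Condition on an outcome $T_1$ of Step~1 that avoids $C$, and let $\lambda_1=\lambda(S,T_1)$ at that moment. Follow the run in which each toss puts $p$ into $S$ exactly when $p\in C$.

This run maintains $S\subseteq C\subseteq V\sm T$. Indeed, if $p$ is free, then the set $C\cup R$ of Lemma~\ref{lem:push} avoids $T$ and so contains no member of $\cA$. Seclusion-maximality gives $p\in R\subseteq C$. At the end $N(S)\subseteq T$, so $S=C$ because $C$ is connected.

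Each toss that enlarges $T$ adds a vertex of $X\sm T_1$. Each toss that enlarges $S$ increases $\lambda(S,T)$, which never exceeds $|X|$. The run therefore has conditional probability at least
\[
\ell^{-|X\sm T_1|}\gamma^{|X|-\lambda_1}=\beta^{-|X|}\,\phi_C(T_1)\,\gamma^{-\lambda_1}.
\]
All members of $\cA$ are compatible with $C$, so $\E\,\phi_C(T_1)\ge1$ by Lemma~\ref{lem:hit}. This proves the first bound. If $\lambda_1=0$, then the component of $G$ containing $C$ avoids $T_1$, so it equals $C$ by maximality. Hence $X\ne\emptyset$ implies $\lambda_1\ge1$, which proves the second bound.
\end{claimproof}

The inequality in the theorem and the bound $\beta^k$ follow. By summing a geometric series, the last bound follows from the next claim. Its proof uses the argument by which O'Donnell and Servedio~\cite{OS} bound the influence of a monotone decision tree.

\begin{claim}
The number of $C\in\cC$ with $|N(C)|=k$ is $O(\beta^k/\sqrt k)$.
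\end{claim}
\begin{claimproof}
Fix a set $T$ that hits $\cA$ and avoids $S$. Let $\cC_T$ consist of the $C\in\cC$ with $|N(C)|=k$ and $C\cap T=\emptyset$. Put $a(C)=|N(C)\sm T|$ and $w(C)=\ell^{-a(C)}\gamma^k=\beta^{-k}\phi_C(T)$. It suffices to show that $\sum_{C\in\cC_T}w(C)=O(1/\sqrt k)$, since we can then average over $T=\mathsf{Hit}(\cA,\emptyset)$ and apply Lemma~\ref{lem:hit}.

Declare each vertex independently \emph{closed} with probability $r$, and \emph{open} otherwise. Keeping $T$ fixed, add to $S$ vertices of $N(S)\sm T$ that are free or open, for as long as possible. By submodularity, a free vertex stays free as $S$ grows. Hence the final set $\hat S$ does not depend on the order, and it can only grow if we open more vertices.

We run this process by querying the state of a vertex of $N(S)\sm T$ only when no vertex is free. Then every open answer increases $\lambda(S,T)$. For $C\in\cC_T$, follow the run in which a queried vertex is open exactly when it lies in $C$. As in Claim~\ref{clm:sample}, it ends with $\hat S=C$, so
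\begin{equation}\label{eq:perc}
\Pr[\hat S=C]\ge r^{a(C)}(1-r)^k .
\end{equation}

First take $r=1/(2\ell)$. Since $\gamma\le(1-r)^2$, the ratio of $w(C)$ to the right side of~\eqref{eq:perc} is at most $2^{a(C)}e^{-rk}$. So the sets with $a(C)\le k/(2\ell)$ have total weight at most $(2/e)^{k/(2\ell)}$.

Now take $r=1/\ell$. Let $\omega_v$ indicate that $v$ is open, and let $f$ indicate that $\lambda(\hat S,T)>k$. The function $f$ is increasing in $\omega$, so
\[
\operatorname{Cov}(f,\omega_v)=\gamma\Pr[v\text{ is closed, and opening it changes }f].
\]
For $C\in\cC_T$, maximality gives $R(C,T)=C$ and thus $\lambda(C,T)=k$. If $\hat S=C$, then each of the $a(C)$ vertices in $N(C)\sm T$ is closed and not free, so opening it changes $f$.

Stop the queries as soon as $\lambda(S,T)>k$, and let $Q$ be the set of queried vertices. The answers determine $f$. At most $k+1$ of them are open, so $\gamma\,\E|Q|\le k+1$. Using~\eqref{eq:perc}, Cauchy--Schwarz, and the orthogonality of martingale increments, we get
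\[
\gamma\sum_{C\in\cC_T}a(C)w(C)\le\sum_{v\in V}\operatorname{Cov}(f,\omega_v)
=\E\Big[f\sum_{v\in Q}(\omega_v-\gamma)\Big]\le\sqrt{\gamma(1-\gamma)\E|Q|}\le\sqrt{k+1}.
\]
Thus the sets with $a(C)>k/(2\ell)$ have total weight $O(1/\sqrt k)$.
\end{claimproof}
This completes the proof of Theorem~\ref{thm:connected}.
\end{proof}

\section{The enumeration algorithm}\label{sec:enum}

We now allow disconnected forbidden graphs and remove the randomness. Raising $k$ only adds sets to be enumerated, so we assume that $k$ exceeds a suitable constant depending on $\ff$. We may also assume $k\le n+O(1)$.

\paragraph*{Enrichments}
The following notions and the next lemma are adapted from~\cite{JKW}. A \emph{partial forbidden graph} is a union of one or more components of some $F\in\ff$. Let $g=O(1)$ be their number. For $W\subseteq V$, let $\theta(W)$ be the set of partial forbidden graphs that have an induced copy in $G[W]$.

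\begin{definition}
An \emph{enrichment} of $W$ is a set $U\subseteq V\sm W$ with $|U|\le\ell$ and $\theta(W\cup U)\ne\theta(W)$. It is \emph{attached} if every component of $G[U]$ has a neighbor in $W$.
\end{definition}

\begin{lemma}\label{lem:rearrange}
Let $W\subseteq C$, where $G[C]$ is $\ff$-free, and let $R\subseteq V$. Suppose that $C\cup R$ contains no attached enrichment of $W$, and no connected enrichment of $W$ that meets $R$. Then $G[C\cup R]$ is $\ff$-free.
\end{lemma}
\begin{proof}
Suppose that $J\subseteq C\cup R$ induces a copy of some $F\in\ff$, and choose $J$ with $|J\sm W|$ minimum. Let $J_0$ be the union of the components of $G[J]$ that meet $N[W]$. We define a set $J_1$ in two cases.
\begin{itemize}
\item If $J_0\not\subseteq W$, put $J_1=J_0$. Every component of $G[J_1\sm W]$ then has a neighbor in $W$.
\item If $J_0\subseteq W$, take a component $A$ of $G[J]$ that meets $R\sm C$. It exists because $J\not\subseteq C$. Put $J_1=J_0\cup A$. Then $J_1\sm W=A$ is connected and meets $R$.
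\end{itemize}
In both cases $J_1\sm W$ is nonempty, and by hypothesis it is not an enrichment. So the partial forbidden graph $G[J_1]$ has an induced copy on some $J_1'\subseteq W$. Since $J\sm J_1$ avoids $N[W]$, the set $J_1'\cup(J\sm J_1)$ induces a copy of $F$. It has fewer vertices outside $W$ than $J$, a contradiction.
\end{proof}

\paragraph*{Hitting with advice}
Next we give a deterministic counterpart of Lemma~\ref{lem:hit}. We use modular hashing as in~\cite{FKS}: for $Z\subseteq[m]$, reduction modulo some prime of size $(2+|Z|\log m)^{O(1)}$ is injective on $Z$. This holds because the product of the pairwise differences has at most $|Z|^2\log m$ prime divisors.

\begin{lemma}\label{lem:advice}
There is a deterministic algorithm that takes $k$, a set $H$, an $\ell$-family $\cA$ covering at most $2^k$ vertices, and a bit string, and returns a set $H'\supseteq H$ that hits $\cA$. Let $C$ be a $k$-secluded set that avoids $H$ and with which all members of $\cA$ are compatible. Then for some $j\in\{0,\dots,k\}$ and some string of length
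\[
\len(j)=j\log\ell+O\Big(j\,\frac{\log\log k}{\log k}+k^{1-1/\ell}\log^2k\Big)
\]
the output satisfies $\phi_C(H')\ge\ell^j\phi_C(H)$. Here $\len(j)$ depends only on $j,k,\ell$. The algorithm uses polynomial space, and its running time is $2^{(\log k)^{O(1)}}$ times a fixed polynomial in the input size.
\end{lemma}
\begin{proof}
Put $X=N(C)$. We describe the algorithm together with the advice that is correct for $C$. Unused bits are ignored. If the advice is malformed or runs out, the algorithm returns $V$.

\emph{Stage 1: hashing.}
Let $(\cL,\cK)$ be the $(k+1)$-thinning of $\cA$. By Lemma~\ref{lem:thin}, it suffices to hit $\cK$, and all its members are compatible with $C$. Let $Z$ be the union of the members of $\cK$ that meet $X$. Then $|Z|\le k^{O(1)}$, and compatibility gives:
\begin{equation}\label{eq:Z}
\text{if $U$ is a subset of a member of $\cK$ and $U\cap C\ne\emptyset$, then $U\subseteq Z$.}
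\end{equation}
The first $O(\log k)$ bits specify a map $h\colon\bigcup\cA\to[m_1]$ that is injective on $Z$, where $m_1=k^{O(1)}$.

\emph{Stage 2: lowering the degrees.}
Put $q=\lceil k^{1/\ell}\rceil$. Let $(\cL',\cK')$ be the $q$-thinning of the members of $\cK$ that avoid the current $H$. One bit says whether all its full sets are compatible with $C$. If so, go to Stage~3.

Otherwise, some full set $K$ meets $C$ and avoids $X$. For a full set $K'$ and a word $\sigma\in[\ell]^q$, define a set $Q(K',\sigma)$ in $q$ steps. In step $i$, take the first member of $\cL'$ that contains $K'$ and avoids the vertices picked so far, and pick its $\sigma_i$-th vertex. Skip the step if this is undefined.

Every member of $\cL'$ containing $K$ meets $C$, and hence meets $X$. By Lemma~\ref{lem:thin}(c), there is therefore a word $\sigma$ for which $Q(K,\sigma)$ consists of $q$ vertices of $X\sm H$. The advice gives $\sigma$ and the set $h(K)$. The algorithm adds $Q(K',\sigma)$ to $H$ for \emph{every} full $K'$ with $h(K')=h(K)$, and repeats Stage~2.

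No vertex of $C$ is added. Indeed, $K\subseteq Z$ by~\eqref{eq:Z}, so any other $K'$ with the same image is not contained in $Z$. By~\eqref{eq:Z} again, all members of $\cL'$ containing $K'$ avoid $C$. Each repetition finds at least $q$ new vertices of $X$ and uses $q\log\ell+O(\log k)$ bits. There are at most $k/q$ repetitions.

\emph{Stage 3: disjoint sets.}
Now all members of $\cK'$ are compatible with $C$, and it remains to hit them. By Lemma~\ref{lem:thin}(b), we can greedily partition $\cK'$ into $O(k^{1-1/\ell})$ classes of pairwise disjoint sets. We treat the classes in turn.

In the current class, discard the members that meet $H$. Label each remaining member by the hash value of its first vertex. Suppose that $j'$ of them meet $C$. These have distinct labels by~\eqref{eq:Z}, and each contains a vertex of $X$. The advice describes a function $\psi\colon[m_1]\to[\ell]$. From each member with label $i$ we add to $H$ its $\psi(i)$-th vertex, or its last vertex if it is too short. If $\psi$ takes the right values on $j'$ \emph{prescribed} labels, we add at least $j'$ new vertices of $X$ and none of $C$.

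We encode such a $\psi$ by the splitting method of Naor, Schulman, and Srinivasan~\cite{NSS}. Put $t=\lceil\log k\rceil$. Cut $[m_1]$ into at most $j'/t^2+1$ intervals, each with at most $t^2$ prescribed labels. For each interval, give its endpoints and a prime at most $m_2=t^{O(1)}$ modulo which its prescribed labels are distinct. Cut the residues into at most $t$ subintervals, each with at most $t$ prescribed residues. For each subinterval, give its endpoints and a row of a fixed table of functions $[m_2]\to[\ell]$. This row defines $\psi$ on the corresponding labels.

The table must realize every assignment on at most $t$ positions. There are at most $(m_2\ell+1)^t$ assignments, and a random function realizes each with probability at least $\ell^{-t}$. So the greedy algorithm finds a table with $\ell^tt^{O(1)}$ rows, by exhaustive search in time $2^{t^{O(1)}}$ and space $k^{O(1)}$. An interval thus costs $t^2\log\ell+O(t\log t)$ bits, and the class costs $j'\log\ell+O(j'\log t/t+t^2)$ bits.

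Let $j$ be the sum of $q$ over the repetitions of Stage~2 and of $j'$ over the classes. We have added at least $j$ vertices of $X$, so $j\le k$. Adding up the bits gives the stated length.
\end{proof}

\paragraph*{The algorithm}
We are ready to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We describe a random process with an integer parameter $b$. It has two variants, one for counting and one for enumeration. Besides $S$ and $T$, it maintains three sets:
\begin{itemize}
\item $H\supseteq T$, initially $T$, holds vertices guessed to lie outside the target;
\item $W$, initially empty, holds vertices guessed to witness partial forbidden graphs in the target;
\item $Y$, initially empty, holds vertices whose connected enrichments have been consulted.
\end{itemize}
Enrichments always refer to the current $W$. For $y\in V$, let $(\cL_y,\cK_y)$ be the $(k+1)$-thinning of the family of connected enrichments that contain $y$. Then $|\cL_y|\le(k+1)^{\ell-1}$. Let $V_Y$ be the union of all members of $\cL_y$ over $y\in Y$. All ties are broken by a fixed order.

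To \emph{offer} a list of enrichments means the following. With probability $1/k$ the offer is \emph{accepted}: we add the vertices of a uniformly random member to $W$, reset $Y$ to $\emptyset$, and start a new round. Otherwise it is \emph{rejected}, and the round continues. An empty list is always rejected.

The process aborts whenever $\lambda(S,T)>k$ or $|Y|>6k(k+\ell)$. It repeats the following \emph{round}.
\begin{enumerate}
\item While some attached enrichment $U$ avoids $H$, offer the list $\{U\}$, and on rejection add a uniformly random vertex of $U$ to $H$. Afterwards set $T:=H$.
\item Compute the set $Y^*$ of Claim~\ref{clm:look} and offer $\bigcup_{y\in Y^*}\cL_y$. On rejection, \emph{extend} $H$ to a set that hits $\bigcup_{y\in Y^*}\cK_y$.
\item Perform the following \emph{move} repeatedly, until $b$ \emph{decisions} have been made in this round. If $N(S)\subseteq T$, output $S$ and stop. Otherwise let $p$ be the first vertex of $N(S)\sm T$.
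\begin{enumerate}
\item[(a)] Suppose $p$ is not free. If $p\in H$, add it to $T$. If $p\notin H$, add it to both $T$ and $H$ with probability $1/\ell$, and to $S$ otherwise. Either way, this is a decision.
\item[(b)] Suppose $p$ is free, and let $R=R(S+p,T)$.
\begin{enumerate}
\item[(i)] If some connected enrichment meets $R$ and avoids $Y$, choose such an enrichment $U$, with $U\subseteq R$ if possible. Add $U\cup N(R)$ to $Y$.
\item[(ii)] If now $R\cap V_Y\cap H\ne\emptyset$, add the first vertex of this set to $T$. This is a decision. Otherwise set $S:=R$.
\end{enumerate}
\end{enumerate}
\end{enumerate}
In the \emph{counting variant}, $b=1$ and $H$ is extended by $\mathsf{Hit}$. In the \emph{enumeration variant}, $b=\lceil k/\log^2k\rceil$ and $H$ is extended by Lemma~\ref{lem:advice}, using a uniformly random $j\in\{0,\dots,k\}$ and a uniformly random string of length $\len(j)$.

Each accepted offer enlarges $\theta(W)$, so at most $g$ offers are accepted and $|W|\le g\ell$. Each other iteration of Step~1 enlarges $H$, and each move that does not end the run enlarges $S$ or $T$. So every run has $O(n)$ steps, counting an extension as one step.

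\begin{claim}\label{clm:look}
From $S,T,W,Y$ one can compute a set $Y^*$ of size $k^{O(b)}$ with the following property. Whatever $H$ and the coin tosses are, $Y\subseteq Y^*$ holds throughout the coming Step~3 unless the process aborts. The computation takes time $k^{O(b)}n^{\ell+O(1)}$ and polynomial space.
\end{claim}
\begin{claimproof}
The \emph{default run} from a triple $(S,T,Y)$ performs moves as if the test in (ii) always failed. It ends at an output, an abort, or the start of a move of type~(a). It does not depend on $H$, and it has at most $n$ moves. Let $Y'$ be its last value of $Y$ within the size limit. Then $|Y'|,|V_{Y'}|\le k^{O(1)}$.

The actual process follows the default run until its next decision. If this decision has type~(a), there are two possible resulting triples. If it has type~(b), it adds some $u\in V_{Y'}\cap H$ to $T$. Since $H$ does not change between decisions, this happens at the first move of the default run in which $u\in R\cap V_Y$ holds in (ii). So $u$ determines the resulting triple.

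Thus there are at most $2+|V_{Y'}|=k^{O(1)}$ possible triples after the next decision. Explore them recursively to depth $b$, and let $Y^*$ be the union of all sets $Y'$ encountered.
\end{claimproof}

All offered lists therefore have size at most some fixed $M=k^{O(b)}$. Since $k$ is large, the family in Step~2 covers at most $2^k$ vertices, as Lemma~\ref{lem:advice} requires.

Fix a $k$-secluded $\ff$-important set $C$ for the input, and put $X=N(C)$. A partial run is \emph{faithful} if
\begin{itemize}
\item $S\cup W\subseteq C$ and $H\cap C=\emptyset$,
\item every vertex added to $H$ in Step~1 lies in $X$, and
\item no rejected list had a member contained in $C$.
\end{itemize}
A run that ceases to be faithful never becomes faithful again. A faithful run can only output $C$, because $C$ is connected and avoids $T$.

\begin{claim}\label{clm:count}
A faithful partial run has at most $4k+1$ decisions, $O(1+k/b)$ rounds, and $O(k)$ offers.
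\end{claim}
\begin{claimproof}
We have $\lambda(S,T)\le|X|\le k$. So the nondecreasing measure $\mu=\lambda(S,T)+|N(S)\cap T|$ is at most $2k$. A decision of type~(a) increases $\mu$. A decision of type~(b) increases $\lambda(S+p,T)$ by~\eqref{eq:increase}. If $\mu$ has not increased by the start of the next move, then that move considers the same $p$, which is no longer free, and so it has type~(a). Hence $\mu$ increases over any two consecutive decisions, and there are at most $4k+1$ of them.

Every completed round ends with an accepted offer or makes $b$ decisions, which bounds the number of rounds. Each round makes at most one offer in Step~2. Step~1 adds at most $|X|$ vertices to $H$ in total. This bounds the number of offers.
\end{claimproof}

\begin{claim}\label{clm:safe}
A faithful partial run does not abort, and moves of type~(b) preserve faithfulness.
\end{claim}
\begin{claimproof}
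We have seen that $\lambda(S,T)\le k$. For moves of type~(b) we use induction, with the additional statement that a move which enlarges $Y$ without making a decision also enlarges $X\cap Y$.

Consider such a move of type~(b). Since the last reset of $Y$, at most $4k+1$ earlier moves enlarged $Y$ with a decision, and at most $k$ did so without one. Each enlargement adds at most $\ell+|N(R)|\le\ell+k$ vertices. So after (i) we have $|Y|\le(5k+2)(k+\ell)$, and there is no abort. Hence $Y\subseteq Y^*$, and $H$ hits $\cK_y$ for all $y\in Y$. By Lemma~\ref{lem:thin}(a) and~(b),
\begin{equation}\label{eq:Y}
\text{every connected enrichment that meets $Y$ has a vertex in $V_Y\cap H$.}
\end{equation}
If (ii) makes a decision, then $S$, $W$, and $H$ do not change, and we are done. So assume $R\cap V_Y\cap H=\emptyset$.

We first show that every connected enrichment $U'$ that meets $R$ also meets $Y$. Suppose not. Then (i) was applied, so $N(R)\subseteq Y$, and the connected set $U'$ lies inside $R$. Hence the chosen $U$ lies inside $R$ too. But $U\subseteq Y$, so~\eqref{eq:Y} gives a vertex in $R\cap V_Y\cap H$, a contradiction.

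By~\eqref{eq:Y}, each connected enrichment that meets $R$ therefore has a vertex outside $C\cup R$. So does each attached enrichment, since it meets $T$ after Step~1. Lemma~\ref{lem:rearrange} shows that $G[C\cup R]$ is $\ff$-free. Now Lemma~\ref{lem:push} and the seclusion-maximality of $C$ give $R\subseteq C$. Thus setting $S:=R$ preserves faithfulness.

Finally, suppose that (i) was applied. The connected set $U$ meets both $R\subseteq C$ and $H\subseteq V\sm C$, so it meets $X$. Since $U$ avoided the old $Y$, the set $X\cap Y$ has grown.
\end{claimproof}

Let $\mathsf{acc}$ and $\mathsf{rej}$ be the numbers of offers accepted and rejected so far. Define the potential of a faithful partial run as
\[
\Phi=\phi_C(H)\cdot\gamma^{-\lambda(S,T)}\cdot(kM)^{\mathsf{acc}}\cdot(1-1/k)^{-\mathsf{rej}},
\]
and let $\Phi=0$ for all other runs. Initially $\Phi\ge1$. By Claim~\ref{clm:count}, we always have
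\begin{equation}\label{eq:max}
\Phi=O\big(\beta^k(kM)^g\big).
\end{equation}

\begin{claim}\label{clm:step}
After a faithful partial run, any step other than the extension in Step~2 has an outcome, of some probability $\pi>0$, that multiplies $\Phi$ by at least $1/\pi$. If the next step is the extension, then all sets to be hit are compatible with $C$.
\end{claim}
\begin{claimproof}
By Claim~\ref{clm:safe}, deterministic steps preserve faithfulness, so they do not decrease $\Phi$. We check the three kinds of random step.
\begin{itemize}
\item If an offered list has a member inside $C$, accept that member. This has probability at least $1/(kM)$. Otherwise reject, which has probability at least $1-1/k$.
\item After a rejection in Step~1, some component of $G[U]$ is not contained in $C$. It has a neighbor in $W\subseteq C$, so it contains a vertex of $X$. Picking this vertex has probability at least $1/\ell$ and multiplies $\phi_C(H)$ by $\ell$.
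\item In a toss of type~(a), we have $p\in X\sm H$ or $p\in C$. In the first case, adding $p$ to $H$ has probability $1/\ell$ and multiplies $\phi_C(H)$ by $\ell$. In the second, adding $p$ to $S$ has probability $\gamma$ and increases $\lambda(S,T)$.
\end{itemize}
At the extension, no member of $\cL_y$ with $y\in Y^*$ lies inside $C$. These members are connected, so they are compatible with $C$. By Lemma~\ref{lem:thin}(d), so are the members of $\cK_y$.
\end{claimproof}

\emph{Counting.}
In the counting variant, Claim~\ref{clm:step} and Lemma~\ref{lem:hit} show that $\E\,\Phi$ never decreases. So $\E\,\Phi\ge1$ at termination. A complete run with $\Phi>0$ is faithful and outputs $C$. Since $M=k^{O(1)}$, it follows from~\eqref{eq:max} that $C$ is output with probability at least $\beta^{-k}k^{-O(1)}$. These events are disjoint for different $C$, which proves the bound on the number of sets.

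\emph{Enumeration.}
In the enumeration variant, follow the outcomes given by Claim~\ref{clm:step} and Lemma~\ref{lem:advice}. This defines a single faithful run, which outputs $C$. Each of its extensions has probability $2^{-\len(j)}/(k+1)$ for some $j$, and multiplies $\Phi$ by at least $\ell^j$. These values $j$ sum to at most $k$, and there are $O(\log^2k)$ extensions by Claim~\ref{clm:count}. Moreover, $M=2^{O(k/\log k)}$. By~\eqref{eq:max}, the run has probability at least
\[
\rho=\beta^{-k}\cdot2^{-O(k\log\log k/\log k+k^{1-1/\ell}\log^4k)}=\beta^{-k-O(k\log\log k/\log k)},
\]
where $\rho$ does not depend on $C$.

The deterministic algorithm explores by depth-first search all partial runs of probability at least $\rho$, and prints their outputs. There are at most $1/\rho$ such partial runs at each depth, and at most $1/\rho$ complete ones. At an extension, all strings for a given $j$ are equally likely, so the outcomes below the threshold can be skipped without listing them. The depth is $O(n)$. Since $|W|=O(1)$, the enrichments and their thinnings can be computed in time $k^{O(1)}n^{\ell+O(1)}$. By Claim~\ref{clm:look} and Lemma~\ref{lem:advice}, each step therefore takes time $2^{O(k/\log k)}n^{\ell+O(1)}$ and polynomial space. This completes the proof of Theorem~\ref{thm:main}.
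\end{proof}

\section{The lower bound}\label{sec:lower}

Binary trees are the classical source of many important separators. We attach a forbidden graph to each leaf and choose the shape of the tree at random.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Note that $\ell\ge3$, and fix $F\in\ff$ with $\ell$ vertices. Let $\Theta$ be a finite rooted tree in which each internal node has two children. We build $G$ from $\Theta$. Add a vertex $s$ as the parent of the root, and let $S=\{s\}$. For each leaf $z$, add a copy $F_z$ of $F$, and join $z$ to each vertex of $F_z$ by a separate path of length $\ell$.

Consider an induced copy of a member of $\ff$. It has minimum degree at least two, so if it used an inner vertex of a joining path, it would contain all $\ell+1$ vertices of that path. Hence it uses no such vertex. It is connected and not a tree, so it lies within some $F_z$, and then equals $F_z$ by the hypothesis on $\ff$. Thus $G[C]$ is $\ff$-free exactly when $C$ contains no entire $F_z$.

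Declare each internal node of $\Theta$ \emph{open} independently with probability $\gamma$. Let $I$ be the set of internal nodes that are open together with all their ancestors in $\Theta$.

\begin{claim}\label{clm:tree}
At least $\gamma\beta^k\Pr[|I|=k-1]$ $\ff$-important sets have exactly $k$ neighbors.
\end{claim}
\begin{claimproof}
Fix a possible value $I_0$ of $I$ of size $k-1$. Its \emph{frontier} consists of the $k$ nodes outside $I_0$ whose parent lies in $I_0+s$. Suppose that $a$ of them are internal. Then $\Pr[I=I_0]=\gamma^{k-1}\ell^{-a}$. Form $X$ from these $a$ nodes and one vertex of $F_z$ for each frontier leaf $z$. There are $\ell^{k-a}=\gamma\beta^k\Pr[I=I_0]$ choices. The component $C$ of $s$ in $G-X$ is $\ff$-free and has $N(C)=X$. Different choices of $I_0$ and $X$ give different sets $C$.

Let $C'\supsetneq C$ be connected and $\ff$-free. A vertex chosen from $F_z$ cannot lie in $C'$, since the rest of $F_z$ lies in $C$. So $C'$ contains at least one internal frontier node. For each such node, both branches below it contain a forbidden graph, and hence a vertex of $N(C')$. All other vertices of $X$ remain in $N(C')$. Thus $|N(C')|>k$.
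\end{claimproof}

It remains to find $\Theta$ with $\Pr[|I|=k-1]=\Omega(1/k)$. Grow a random tree $\Theta_t$ from a single leaf. Each leaf receives two children after an independent exponential time of mean one, and at that moment it is declared open with probability $\gamma$. Let $I_t$ be the set $I$ for $\Theta_t$. Let $L_t$ count the leaves of $\Theta_t$ whose proper ancestors are all open.

Then $L_t$ is a linear birth--death process with $L_0=1$, birth rate $\gamma$, and death rate $1-\gamma$. The number of births up to time $t$ is $|I_t|$, so $L_t\le|I_t|+1$. Put $\alpha=2\gamma-1\ge1/3$. The standard formulas~\cite{Kendall} are $\E L_t=e^{\alpha t}$ and $\operatorname{Var}L_t=\alpha^{-1}e^{\alpha t}(e^{\alpha t}-1)$. They give
\[
\E L_t^2\le4(\E L_t)^2,\qquad \E|I_t|=\gamma\int_0^t\E L_u\,du\le3(e^{\alpha t}-1).
\]

Define $t_1<t_2$ by $e^{\alpha t_1}=1+(k-1)/96$ and $e^{\alpha t_2}=2k$. Then $t_2-t_1\le3\ln192$. Markov's inequality gives $\Pr[|I_{t_1}|\ge k-1]\le1/32$. The Paley--Zygmund inequality gives $\Pr[L_{t_2}\ge k]\ge1/16$. So with probability at least $1/32$, the size $|I_t|$ first reaches $k-1$ during $(t_1,t_2]$. At that moment $L_t\le k$, so with conditional probability at least $1/e$ the size stays unchanged for time $1/k$. Therefore
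\[
\int_{t_1}^{t_2+1}\Pr[|I_t|=k-1]\,dt\ge\frac1{32ek}.
\]
The interval has bounded length, so $\Pr[|I_t|=k-1]=\Omega(1/k)$ for some $t$. Given $\Theta_t$, the internal nodes are open independently with probability $\gamma$. Hence some value of $\Theta_t$ is the required tree.
\end{proof}

Summing Claim~\ref{clm:tree} over all $k\ge1$ shows that $\sum_C\beta^{-|N(C)|}\ge\gamma$ for every tree $\Theta$. So the second bound of Claim~\ref{clm:sample} holds with equality in all these graphs.

\section{Applications}\label{sec:app}

Both applications follow the reductions of~\cite{JKW}, with our algorithms in place of theirs.

\begin{proof}[Proof of Corollary~\ref{cor:weight}]
Since the weights are positive, an optimal set $C$ is $\ff$-important for $S=\{v\}$ and $T=\emptyset$, for any $v\in C$. Apply Theorem~\ref{thm:main} for every $v$, test each output for feasibility, and keep the heaviest feasible one.
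\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scattered}]
Put $c=1+\sum_i\ell_i$, and consider the following polynomial-time procedure. Discard all components that lie in some $\Pi_i$, and stop if nothing remains. Otherwise pick a vertex $v$. With probability $1/c$, put $v$ into the solution and recurse on $G-v$. With probability $\ell_i/c$ for each $i$, run $\mathsf{Sample}$ with $\ell=\ell_i$, with $S=\{v\}$, and with the induced copies of members of $\ff_i$ as obstacles. If it outputs a set $C$ with $G[C]\in\Pi_i$, put $N(C)$ into the solution and recurse on $G-N[C]$. Otherwise fail.

We show by induction on $n$ that if a solution of size at most $k$ exists, the procedure finds one of size at most $k$ with probability at least $c^{-k}$. This is immediate if such a solution contains $v$. Otherwise, let $C_0$ be the component of $v$ after deleting such a solution, and suppose that $G[C_0]\in\Pi_i$. Take an inclusion-maximal connected $\ff_i$-free set $C\supseteq C_0$ subject to $j:=|N(C)|\le|N(C_0)|$. It is seclusion-maximal, and $j\ge1$ because no component of $G$ lies in $\Pi_i$.

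The graph $G-N[C]$ is an induced subgraph of $G-N[C_0]$, so it has a solution of size at most $k-j$. By Claim~\ref{clm:sample}, the procedure selects $C$ with probability at least
\[
\frac{\ell_i}{c}\cdot\frac{\beta_{\ell_i}^{-j}}{1-1/\ell_i}=\frac{\beta_{\ell_i}^{1-j}}{c}\ge c^{-j},
\]
where we use $\beta_{\ell_i}\le\ell_i+2\le c$. This completes the induction. Repeating the procedure $c^k$ times gives success probability at least $1-1/e$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For forbidden graphs on at most $\ell$ vertices, the optimal base for counting and enumerating seclusion-maximal sets is $\ell^2/(\ell-1)$. We have not determined the polynomial factor. For the families of Theorem~\ref{thm:lower} it lies between $1/k$ and $1/\sqrt k$. We also do not know whether disconnected forbidden graphs require the factor $k^{O_\ff(1)}$, or whether the $o(k)$ term can be removed from the deterministic running time.

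Particular families can have a smaller base, because the trees used in the lower bound may themselves contain forbidden graphs. Finding the base for a forbidden path or star is a natural next step. For the two applications our lower bound applies only to algorithms that list all seclusion-maximal sets, so other methods may be faster.

\begin{thebibliography}{99}
\bibitem{ALLS} A.~Anand, E.~Lee, Y.~Long, and T.~Saranurak. Local important separators with applications to unbreakable decomposition and multicut. arXiv:2610.39030, 2026.
\bibitem{BF} M.~Belbasi and M.~F\"urer. Finding all leftmost separators of size $\le k$. arXiv:2111.02614, 2021.
\bibitem{BJORS} V.~Bla\v{z}ej, S.~Jana, J.~Olkowski, M.~S. Ramanujan, and P.~Strulo. Important cuts with logical constraints: A meta-theorem for Eulerian digraphs. arXiv:2611.19368, 2026.
\bibitem{CLL} J.~Chen, Y.~Liu, and S.~Lu. An improved parameterized algorithm for the minimum node multiway cut problem. \emph{Algorithmica} 55, 2009.
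\bibitem{FK} S.~Fafianie and S.~Kratsch. A shortcut to (sun)flowers: Kernels in logarithmic space or linear time. \emph{MFCS}, 2015.
\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM} 31, 1984.
\bibitem{GHLM} P.~A. Golovach, P.~Heggernes, P.~T. Lima, and P.~Montealegre. Finding connected secluded subgraphs. \emph{J. Comput. Syst. Sci.} 113, 2020.
\bibitem{JKMR} A.~Jacob, J.~J.~H. de Kroon, D.~Majumdar, and V.~Raman. Deletion to scattered graph classes I: Case of finite number of graph classes. \emph{J. Comput. Syst. Sci.} 138, 2023.
\bibitem{JKW} B.~M.~P. Jansen, J.~J.~H. de Kroon, and M.~W\l{}odarczyk. Single-exponential FPT algorithms for enumerating secluded $\ff$-free subgraphs and deleting to scattered graph classes. \emph{J. Comput. Syst. Sci.}, article 103597, 2025. arXiv:2309.11366.
\bibitem{Kendall} D.~G. Kendall. On the generalized ``birth-and-death'' process. \emph{Ann. Math. Statist.} 19, 1948.
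\bibitem{Kenig} B.~Kenig. Connectivity-preserving important separators: A framework for cut-uncut problems. arXiv:2511.15849, 2025.
\bibitem{LM} D.~Lokshtanov and D.~Marx. Clustering with local restrictions. \emph{Inf. Comput.} 222, 2013.
\bibitem{Marx} D.~Marx. Parameterized graph separation problems. \emph{Theor. Comput. Sci.} 351, 2006.
\bibitem{NSS} M.~Naor, L.~J. Schulman, and A.~Srinivasan. Splitters and near-optimal derandomization. \emph{FOCS}, 1995.
\bibitem{OS} R.~O'Donnell and R.~A. Servedio. Learning monotone decision trees in polynomial time. \emph{SIAM J. Comput.} 37, 2007.
\bibitem{Pitt} L.~Pitt. A simple probabilistic approximation algorithm for vertex cover. Technical report, Yale University, 1985.
\end{thebibliography}

\end{document}
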